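\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Sharp thresholds in the Nullstellensatz for sequences over $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Sol}{\mathcal{S}}

\begin{document}

\begin{abstract}
Consider an equation $a_1x_1+\dots+a_\ell x_\ell=0$ with nonzero coefficients in $\mathbb{F}_p$.
Balandraud and Girard proved that its $0$-$1$ solutions span the hyperplane of all solutions when $\ell>p$, and listed the exceptions for $\ell\in\{p-1,p\}$.
We determine the span for every $\ell>2p/3+2$, by a formula whose range is optimal for each $p\ge7$.
For large $p$, we then find the exact condition on the multiplicities of the coefficients that forces the span to be the whole hyperplane. It can be met with $\ell\sim\sqrt{2p}$.
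Finally, we prove an inverse theorem which holds for all lengths and is sharp up to a constant factor.
The proofs use the Combinatorial Nullstellensatz and a smoothing property of triple convolutions.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of zero-sum theory is how much of a sequence can be recovered from its zero-sum subsequences.
Throughout, $p\ge5$ is a prime and $A=(a_1,\dots,a_\ell)$ has $\ell\ge2$ terms, all in $\F^*$.
We write $A^\perp$ for the hyperplane of $\F^\ell$ with equation
$$a_1x_1+\dots+a_\ell x_\ell=0,$$
and put
$$\Sol_A=A^\perp\cap\{0,1\}^\ell,\qquad \dim(A)=\dim\langle\Sol_A\rangle\le\ell-1.$$

Balandraud and Girard \cite{BG} proved that $\dim(A)=\ell-1$ if $\ell>p$.
They also classified the sequences of length $p$ or $p-1$ for which this equality fails.
We know of no later work on shorter sequences.
We extend their theorem in three directions, according to whether one is given the length of $A$, its multiplicities, or the size of its terms.

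\medskip
Say that two indices $i,j$ lie in the same \emph{block} if $x_i=x_j$ for all $x\in\Sol_A$, and call a block \emph{idle} if every $x\in\Sol_A$ vanishes on it.
Let $E_A$ be the space spanned by the indicator vectors of the blocks that are not idle.
Clearly $\Sol_A\subset E_A$.
Our first theorem shows that long sequences have no other obstruction, and tells when this one occurs.

\begin{theo}\label{thlong}
Suppose that $\ell>2p/3+2$.
\begin{itemize}
\item[$(i)$] One has $\langle\Sol_A\rangle=E_A\cap A^\perp$.
Thus, if there are $n$ non-idle blocks, then $\dim(A)=n$ when each of them has sum zero, and $\dim(A)=n-1$ otherwise.
\item[$(ii)$] One has $\dim(A)<\ell-1$ if and only if there are $r\in\F^*$ and a set $Y$ of one or two indices with the following property.
View the $ra_i$ with $i\notin Y$ as integers in $(-p/2,p/2)$, and let $-Q$ and $P$ be the sums of the negative and of the positive ones.
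Then no $-ra_i$ with $i\in Y$ is congruent to an integer of $[-Q,P]$.
\end{itemize}
For every $p\ge7$, statement $(i)$ fails for some sequence of length $\lfloor2p/3\rfloor+2$.
\end{theo}

For $p\ge11$, this range contains all the lengths treated in \cite{BG}.

\medskip
Much shorter sequences can be handled if their terms are not repeated too often.
Let $\ell_1\ge\dots\ge\ell_k\ge1$ be the \emph{multiplicities} of $A$, that is, the numbers of its terms lying in the various pairs $\{a,-a\}$.
The \emph{weights} $w_1\le\dots\le w_\ell$ of $A$ are obtained by listing each $i\in[1,k]$ exactly $\ell_i$ times. We set
$$W(A)=w_1+\dots+w_\ell=\sum_{i=1}^ki\ell_i,\qquad W_j(A)=w_1+\dots+w_{\ell-j}.$$
Balandraud \cite{Ba} showed that the subsums of $A$ cover $\F$ as soon as $W(A)\ge p-1$.
Three more terms suffice for full dimension.

\begin{theo}\label{ththree}
If $W_3(A)\ge p-1$, then $\dim(A)=\ell-1$.
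\end{theo}

For large primes we obtain the exact threshold, for every list of multiplicities.
Put $\eta=1$ if $\ell_k=1$ and $\ell_{k-1}\ne2$, and $\eta=0$ otherwise.

\begin{theo}\label{thexact}
There is an absolute constant $p_0$ such that, if $p\ge p_0$ and
\begin{equation}\label{crit}
W_2(A)\ge p-1-\eta,
\end{equation}
then $\dim(A)=\ell-1$.
Conversely, for every $p$, if \eqref{crit} fails, then some sequence with the same multiplicities as $A$ has dimension less than $\ell-1$.
\end{theo}

Since $W_2(A)\ge\ell-2$, the hypothesis $\ell>p$ of \cite{BG} implies \eqref{crit}.
At the other extreme, for a set $A$ with $A\cap(-A)=\emptyset$ the exact condition is $\binom{\ell-1}{2}\ge p-2$.
Some restriction on $p$ is necessary: the sequence $(1,-1,2,-2,3,-3)$ over $\mathbb{F}_7$ satisfies \eqref{crit} and has dimension $4$ \cite[Theorem 1.7]{BG}.

\medskip
Our last theorem assumes nothing about the length or the multiplicities.
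Let $\|x\|$ be the absolute value of the representative of $x\in\F$ in $(-p/2,p/2)$, and define the \emph{norm} of $A$ by
$$N(A)=\min_{r\in\F^*}\sum_{i=1}^\ell\|ra_i\|.$$

\begin{theo}\label{thnorm}
If $N(A)\ge10^4\,p\log(2+p/\ell)$, then $\dim(A)=\ell-1$.
On the other hand, there is an absolute constant $c>0$ such that, whenever $\log_2p\le\ell\le p$, some sequence of length $\ell$ has dimension less than $\ell-1$ and norm at least $c\,p\log(2+p/\ell)$.
\end{theo}

The closest earlier results concern sequences whose subsums do not cover $\F$.
Nguyen and Vu \cite{NV}, extending \cite{NSV}, proved that such a sequence has norm less than $p$ once $O((pm)^{6/13}\log^2p)$ terms are discarded, where $m$ is the largest number of repetitions of a term.
Our proof applies to these sequences as well (see Section \ref{secrem}).
It gives a larger bound on the norm, but discards nothing and remains meaningful for short sequences.

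Every element of $\Sol_A$ is a sum of nonzero elements of $\Sol_A$ that are minimal for inclusion.
The two applications given in \cite{BG} therefore extend at once.

\begin{cor}
Assume that $W_3(A)\ge p-1$, or that $p\ge p_0$ and \eqref{crit} holds, or that $N(A)\ge10^4p\log(2+p/\ell)$, or that $\ell>2p/3+2$ and $E_A=\F^\ell$.
Then every $B\in\F^\ell$ with $\Sol_A\subset\Sol_B$ is a multiple of $A$, and $\Sol_A$ has at least $\ell-1$ minimal nonzero elements.
\end{cor}

Section \ref{sectools} collects known results and restates the problem in the plane $\F^2$.
Theorem \ref{ththree} is proved in Section \ref{secweight}, and Theorem \ref{thlong} is derived from it in Section \ref{seclong}.
Section \ref{secnorm} is devoted to Theorem \ref{thnorm}.
In Section \ref{seccrit} we combine Theorems \ref{ththree} and \ref{thnorm} to prove Theorem \ref{thexact}.
Section \ref{secrem} deals with nonzero right-hand sides.

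\section{Some tools}\label{sectools}

\subsection{Known results}
We write $\Sigma(U)$ for the set of subsums of a sequence $U$, the empty sum included, and $UU'$ for a concatenation.
The Cauchy--Davenport Theorem is used in the following form: adding $\{0,a\}$, with $a\ne0$, enlarges every nonempty proper subset of $\F$.

\begin{theo}[Alon \cite{Al}]\label{cn}
If a polynomial of degree $\sum t_i$ over a field has a nonzero coefficient at $\prod X_i^{t_i}$, then it does not vanish identically on any grid $\prod S_i$ with $|S_i|>t_i$ for all $i$.
\end{theo}

For $0\le s\le d$, let $T(d,s)=[d-1,2d-1]\smallsetminus\{d-1+s\}$.
This set has $d$ elements, whose sum is $d(d-1)+\binom{d+1}{2}-s$.

\begin{theo}[Balandraud \cite{Ba}]\label{bal}
One has $|\Sigma(A)|\ge\min\{p,1+W(A)\}$.
Moreover, for $d\ge1$ and $0\le s\le d$,
$$\det\left(\binom{t}{2j}\right)_{t\in T(d,s),\ 0\le j<d}=2^{d(d-1)/2-s}\binom ds\frac{d+s}{d}.$$
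\end{theo}

With the convention $1/n!=0$ for $n<0$, it follows that
\begin{equation}\label{det}
\det\left(\frac1{(t-2j)!}\right)_{t\in T(d,s),\ 0\le j<d}\ne0\ \text{ in }\F\qquad(0\le2d<p).
\end{equation}

\begin{theo}[Szemer\'edi--Vu \cite{SV}]\label{sv}
There is an absolute constant $C_0$ such that the subsums of any set of at least $C_0\sqrt n$ integers in $[1,n]$ contain an arithmetic progression of length $n$.
\end{theo}

We also need three remarks on weights.
The first two hold because any $x$ pairs $\{a,-a\}$ contain at most $\ell_1+\dots+\ell_x$ terms.
\begin{itemize}
\item[(W1)] The weights $w'_i$ of a subsequence satisfy $w'_i\ge w_i$. So $W(A')\ge W_j(A)$ if $A'$ omits at most $j$ terms of $A$.
\item[(W2)] If $\|a_1\|\le\dots\le\|a_\ell\|$, then $\|a_i\|\ge w_i$. The inequality is strict if some positive integer $y\le w_i$ is not among the $\|a_j\|$.
\item[(W3)] If $d_j=|\{i:\ell_i\ge j\}|$, then $W(A)=\sum_j\binom{d_j+1}{2}$. So deleting a term from a pair of multiplicity $j$ lowers $W(A)$ by $d_j\le k$.
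\end{itemize}
Finally, let $I$ be a set of $n$ consecutive integers.
If $1\le a\le n$, then $I+\{0,a\}$ is the interval $I$ prolonged by $a$, and we say that $I$ \emph{absorbs} $a$.
If $n\le a<p/2$, then $I+\{0,a\}$ has $2n$ elements modulo $p$, and we say that $a$ \emph{doubles} $I$.

\subsection{Degenerate sequences}
Let $V=(v_1,\dots,v_\ell)$ with $v_i=(a_i,b_i)\in\F^*\times\F$.
Its weights and its norm are those of $A$.
As in \cite{BG}, we call $b_i/a_i$ the \emph{ratio} of $v_i$. A term with $b_i=0$ is \emph{flat}.
For a subsequence $U$ and $j\in\{1,2\}$, let
$$\Pi_j(U)=\{x\in\F:\ \Sigma(U)\text{ has at least $j$ points with first coordinate }x\},$$
and let $\mu(U)=|\Pi_1(U)|+|\Pi_2(U)|$. This truncated count is in the spirit of Pollard's theorem \cite{Po}.
We say that $U$ is \emph{complete} if $\Pi_1(U)=\F$, that it is a \emph{witness} if $\Pi_2(U)\ne\emptyset$, and that it is \emph{mixed} if its ratios are not all equal.
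We call $V$ \emph{degenerate} if it is mixed and $\Pi_2(V)\ne\F$.

If $\dim(A)<\ell-1$, then some $B=(b_1,\dots,b_\ell)$ is orthogonal to $\Sol_A$ without being a multiple of $A$.
The corresponding $V$ is degenerate, since $0\notin\Pi_2(V)$.
For the direct parts of Theorems \ref{ththree}--\ref{thnorm}, it is thus enough to show that no degenerate sequence satisfies their hypotheses.

Three operations preserve all these notions, flatness and the sets $\Pi_j$ aside, and leave each $|\Pi_j(U)|$ unchanged.
One may negate a term, which translates $\Sigma(V)$; \emph{dilate}, that is, multiply all $a_i$ by some $r\ne0$; or \emph{shear}, that is, replace all $b_i$ by $b_i-\lambda a_i$.
In particular, we may take the $a_i$ to be integers in $[1,p/2]$.
We then refer to a term by its first coordinate, and write $\sigma(U)$ for the integer sum of the first coordinates of $U$.

For disjoint subsequences $U,U'$ one has
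\begin{equation}\label{basic}
\Pi_2(UU')\supset\Pi_2(U)+\Pi_1(U').
\end{equation}
Hence \emph{in a degenerate sequence, no witness is disjoint from a complete subsequence}.

\begin{lem}\label{line}
If $Uv$ is not a witness and $|\Pi_1(Uv)|\le|\Pi_1(U)|+1$, then all terms of $U$ have the same ratio as the term $v$.
Consequently, a degenerate sequence does not contain three disjoint complete subsequences.
\end{lem}

\begin{proof}
Write $v=(a,b)$.
The set $\Pi_1(U)$ is an arithmetic progression with difference $a$, possibly all of $\F$.
Above it, $\Sigma(U)$ is the graph of a function $\phi$ with $\phi(x+a)=\phi(x)+b$ whenever both sides are defined.
So $\Sigma(U)$, which contains the origin, lies on the line $\F v$.

If a degenerate sequence had three disjoint complete subsequences, we could enlarge them to a partition.
By the first statement, any two terms from different parts would have the same ratio, and the sequence would not be mixed.
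\end{proof}

\begin{lem}\label{split}
If $V=UU'R$ is degenerate and $U,U'$ are mixed, then
$$\mu(U)+\mu(U')+2|R|\le2p.$$
\end{lem}

\begin{proof}
By \eqref{basic} we have $\Pi_2(U)+\Pi_1(U')\ne\F$, so $|\Pi_2(U)|+|\Pi_1(U')|\le p$.
Adding the symmetric inequality settles the case $|R|=0$.

Now let $v$ be a term of $R$.
If $U$ and $U'$ were both complete, then $Uv$ would not be a witness, and $U$ would not be mixed by Lemma \ref{line}.
So we may assume that $U$ is not complete.
If $Uv$ is a witness, then both $\Pi_1$ and $\Pi_2$ grow when $v$ is adjoined to $U$.
If it is not, then $\Pi_1$ gains at least two elements, by Lemma \ref{line}.
In both cases $\mu(Uv)\ge\mu(U)+2$, and we conclude by induction on $|R|$.
\end{proof}

\begin{lem}\label{gap}
Let $V$ be degenerate, with at least three non-flat terms.
Suppose that the flat terms form a subsequence $Z$ such that $\Pi_1(Z)$ contains a set $I$ of $p-g$ consecutive residues.
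Then at most one non-flat term has $\|a_i\|\ge g$.
\end{lem}

\begin{proof}
Suppose that $v=(a,b)$, $v'=(a',b')$ and $v''=(a'',b'')$ are non-flat terms with $\|a'\|,\|a''\|\ge g$.
Fix $\alpha\notin\Pi_2(V)$, and call a subset of these three terms \emph{active} if the first coordinate of its sum lies in $\alpha-I$.
The sums of all active subsets have the same second coordinate $\beta$, so two subsets that differ by one term are not both active.
Two subsets that differ by $v'$ or by $v''$ are not both inactive, because the complement of $\alpha-I$ consists of $g$ consecutive residues.
Hence the square of subsets avoiding $v$ and the square of subsets containing $v$ each have an active diagonal.
Averaging over these diagonals gives $\beta=(b'+b'')/2$ and $\beta=b+(b'+b'')/2$. This contradicts $b\ne0$.
\end{proof}

\section{Sequences of large weight}\label{secweight}

In this section we merge the polynomial used in \cite[Theorem 3.2]{BG} with the one used in \cite{Ba}.
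To do so, we interpolate the $b_i$ as a function of the $a_i$.
The coefficient we need can be computed when the interpolating polynomial has the largest possible degree, and we reduce to that case by fusing two terms.

\subsection{Layers}
A \emph{layer} is a sequence of $d\ge1$ terms $(a,b)\in\F^*\times\F$ whose squares $a^2$ are distinct, so that $2d<p$.
There is a unique odd polynomial $\phi$ of degree at most $2d-1$ such that $\phi(a)=b$ for each of these terms.
The layer is \emph{full} if $\deg\phi=2d-1$.

\begin{prop}\label{layers}
Suppose that $V$ contains disjoint layers $L_1,\dots,L_h$ of sizes $d_1,\dots,d_h$, where $L_1$ is full, $d_1\ge2$, and $d_j<d_1$ for $j\ge2$. If
$$\binom{d_1-1}{2}+\sum_{j=2}^h\binom{d_j+1}{2}\ge p-1,$$
then $\Pi_2(V)=\F$.
\end{prop}

\begin{proof}
Choose such a family with as few terms as possible. Write $d=d_1$, and let $p-1+s$ be the left-hand side.
If $h\ge2$, then $s<d_h$, since otherwise we could delete a term of $L_h$.
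If $h=1$, then $d\ge4$, and some term can be deleted from $L_1$ so as to leave a full layer.
Indeed, if two different deletions gave polynomials of degree at most $2d-5$, these would agree on $d-2$ terms, so they would coincide and interpolate $L_1$.
Thus $s<d-2$ in this case.

Put $s_h=s$ and $s_j=0$ for $j<h$, and let
$$T_1=\bigl(2+T(d-2,s_1)\bigr)\cup\{2d-2,2d-1\},\qquad T_j=T(d_j,s_j)\quad(j\ge2).$$
Then $T_j$ consists of $d_j$ integers smaller than $2d_j$, and
\begin{equation}\label{degree}
\sum_j\sum_{t\in T_j}t=(2d-1)+(p-1)+\sum_jd_j(d_j-1).
\end{equation}

Assume that $\Pi_2(V)\ne\F$.
The sums $\sum\pm v$ over all terms $v$ of the layers form a translate of $\{2z:z\in\Sigma(L_1\cdots L_h)\}$.
So there are $\alpha,\beta$ such that each of these sums with first coordinate $\alpha$ has second coordinate $\beta$.
Take variables $X_{j,t}$ for $t\in T_j$, let $\phi_j$ be the polynomial of $L_j$, and set
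$$\Delta_j=\det\bigl(X_{j,t}^{2i}\bigr)_{t\in T_j,\ 0\le i<d_j}=\prod_{t<t'}(X_{j,t'}^2-X_{j,t}^2),$$
$$P=\Bigl(\sum_{j,t}\phi_j(X_{j,t})-\beta\Bigr)\Bigl(\Bigl(\sum_{j,t}X_{j,t}-\alpha\Bigr)^{p-1}-1\Bigr)\prod_j\Delta_j.$$
Let $X_{j,t}$ range over the $2d_j$ elements $\pm a$ with $(a,b)$ in $L_j$.
Where no $\Delta_j$ vanishes, the variables select each term of each layer exactly once, with a sign.
Hence $P$ vanishes on this grid.

The degree of $P$ is \eqref{degree}, and its leading form is a nonzero multiple of
$$\Bigl(\sum_{t\in T_1}X_{1,t}^{2d-1}\Bigr)\Bigl(\sum_{j,t}X_{j,t}\Bigr)^{p-1}\prod_j\Delta_j.$$
The product of the first factor with $\Delta_1$ is the sum of the $d$ determinants obtained from $\Delta_1$ by raising one exponent $2i$ to $2i+2d-1$.
Only $i=0$ can contribute to the monomial $\prod X_{j,t}^t$.
By the multinomial formula, the coefficient of this monomial in the above form is
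$$\pm(p-1)!\prod_j\det\left(\frac1{(t-e)!}\right)_{t\in T_j,\ e\in E_j},$$
where $E_1=\{2,4,\dots,2d-2\}\cup\{2d-1\}$ and $E_j=\{0,2,\dots,2d_j-2\}$ for $j\ge2$.
The factors with $j\ge2$ are nonzero by \eqref{det}.
For $j=1$, expanding along the last two columns leaves the determinant \eqref{det} for $T(d-2,s_1)$.
So the coefficient is nonzero, contrary to Theorem \ref{cn}.
\end{proof}

\subsection{Proof of Theorem \ref{ththree}}
Suppose that $V$ is degenerate and $W_3(V)\ge p-1$.
By (W1) and Theorem \ref{bal}, $V$ stays complete when three terms are deleted, so it has no witness with at most three terms.
Take the $a_i$ in $[1,p/2]$. Then $a_i=a_j$ implies $b_i=b_j$.
Hence $b_i=\phi(a_i)$ for an odd polynomial $\phi$ of degree $\kappa\le2k-1<p$, and $\kappa\ge3$ because $V$ is mixed.

We claim that there are a subsequence $V'$ omitting at most two terms, and a combination $v$ of the omitted terms with coefficients in $\{0,\pm1\}$, such that $v$ and the distinct terms of $V'$ form a full layer $L_1$.
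Denote by $k'$ the number of distinct terms of $V'$.

If $\kappa=2k-1$ and $\ell_k=1$, omit a term $v$ of multiplicity one.
If $\kappa=2k-3$ and $\ell_1=1$, omit any two terms and let $v$ be one of them.
In all other cases, number the terms so that $v_1$ has multiplicity $\ell_1$.
The polynomial $\phi(a_1+X)-\phi(a_1)-\phi(X)$ has degree exactly $\kappa-1\le2k-2$ and vanishes at $0$.
So it does not vanish at all the $2k-2$ values $\pm a_i$ with $a_i\ne a_1$.
This gives a vector
$$v=v_1\pm v_i=(a,b)\quad\text{with}\quad a\ne0,\quad b\ne\phi(a).$$
Omit $v_1$ and $v_i$.
No term of $V'$ has first coordinate $\pm a$, since it would form a witness with $v_1$ and $v_i$. Thus $L_1$ is a layer.
Moreover, $\kappa\le2k'-1$. Indeed, $k'=k$ if $\ell_k\ge2$; $k'\ge k-1$ and $\kappa\le2k-3$ if $\ell_k=1<\ell_1$; and $k'=k-2$ and $\kappa\le2k-5$ if $\ell_1=1$.
So $\phi$ is the only odd polynomial of degree at most $2k'-1$ that interpolates $V'$.
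As $b\ne\phi(a)$, the layer $L_1$ is full, and the claim follows.

For $j\ge2$, let $L_j$ consist of the $d_j$ distinct terms occurring at least $j$ times in $V'$. By (W3) and (W1),
$$\binom{k'}2+\sum_{j\ge2}\binom{d_j+1}2=W(V')-k'=W_1(V')\ge W_3(V)\ge p-1.$$
Proposition \ref{layers} gives $\Pi_2(V'v)=\F$.
Since $\Sigma(V)$ contains a translate of $\Sigma(V'v)$, this contradicts the degeneracy of $V$. \qed

\section{Sequences of length greater than $2p/3+2$}\label{seclong}

Theorem \ref{ththree} shows that a long degenerate sequence has a term of high multiplicity.
The copies of this term provide intervals of subsums, to which we apply Lemmas \ref{split} and \ref{gap}.

\subsection{Preliminary results}

\begin{lem}\label{chain}
Let $U$ consist of $n-1\ge1$ copies of $(1,0)$ and of $j\in\{2,3\}$ non-flat terms, each with $\|a_i\|\ge n$. Then $\mu(U)\ge(j+1)n$.
\end{lem}

\begin{proof}
We can order the non-flat terms, and negate some of them, so that their partial sums $z_0=0,z_1,\dots,z_j$ have distinct second coordinates.
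This is clear for $j=2$.
For $j=3$, if the second coordinates $b,b',b''$ agree up to sign, make them equal and use $p\ge5$.
If not, order them so that $b\ne\pm b'$, choose the sign of $b''$ so that $b'+b''\ne0$, and then the sign of $b$ so that $b+b'+b''\ne0$.

The sets $z_i+([0,n-1]\times\{0\})$ are disjoint and lie in $\Sigma(U)$.
Two consecutive ones have no first coordinate in common, so no first coordinate occurs in three of them. The bound follows.
\end{proof}

\begin{prop}\label{oneblock}
If $\ell>2p/3+2$ and $B$ is orthogonal to $\Sol_A$, then for some $\lambda\in\F$ the support of $B-\lambda A$ lies in a single block.
\end{prop}

\begin{proof}
We may assume that $B$ is not a multiple of $A$, so that $V$ is degenerate.
Put $m=\ell_1$. Theorem \ref{ththree} gives $2(\ell-3)-m\le W_3(A)\le p-2$.
Since $3\ell\ge2p+7$, we get $m\ge(p+2)/3>2$ and
\begin{equation}\label{ml}
m+\ell\ge3\ell-p-4\ge p+3.
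\end{equation}

Dilate and change signs so that the $a_i$ lie in $[1,p/2]$ and $m$ of them equal $1$. Let $\sigma=\sigma(V)$.
Replacing $x_i$ by $1-x_i$ at the negated terms turns $\Sol_A$ into the family of subsets whose sum is congruent to a certain $\alpha\notin\Pi_2(V)$. We call these subsets \emph{solutions}.
If every solution contains all or none of a set $Y$ of indices, then $Y$ lies in a block.
Indeed, any two elements of $\Sol_A$ then have equal or complementary restrictions to $Y$, and $0\in\Sol_A$.

Suppose first that two of the ones have different ratios, and delete them to get $V'$. Then $\Pi_2(V)\supset1+\Pi_1(V')$.
A term $a_i\ge m-1$ would double $[0,m-2]$ and give
$$|\Pi_1(V')|\ge\min\{p,2(m-1)+\ell-m-1\}=p.$$
So all terms are absorbed, and $\Pi_2(V)$ contains the residues of $[1,\sigma-1]$.
Every solution is then empty or full, and there is only one block.

We may therefore shear so that all the ones are flat.
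Let $2\le c_1\le\dots\le c_t$ be the non-flat terms. Their indices form the support $Y$ of some $B-\lambda A$.
No element of $\Sol_A$ meets $Y$ in exactly one index, which settles the case $t\le2$. Let $t\ge3$.

Suppose that there is a flat term $z\ge m$.
Let $U$ consist of $m-1$ ones, $z$ and $c_1$, and let $U'$ consist of the last one and $c_2$.
Then $\mu(U)=4m$ and $\mu(U')=4$, so Lemma \ref{split} gives $4m+4+2(\ell-m-3)\le2p$, contrary to \eqref{ml}.
Hence the subsums of the flat terms fill an interval $[0,s]$, and replacing these terms by $s$ flat ones does not change $\Sigma(V)$.
We have $s\ge m\ge3$ and $s+t\ge\ell$, so
\begin{equation}\label{st}
2s+t\ge p+3,\qquad3(s+t)\ge2p+7.
\end{equation}

\smallskip
\textbf{Case 1: $c_1+c_2\le s+1$.}
The flat terms and $c_1$ put the interval $[c_1,s]$ into $\Pi_2$.
It absorbs $c_2$, and then has at least $s+1$ elements. We try to absorb $c_3,\dots,c_t$ in turn.
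If this fails at $c_j$, then $c_j$ doubles an interval with at least $s+j-2$ elements, and \eqref{basic} and \eqref{st} give
$$|\Pi_2(V)|\ge\min\{p,2(s+j-2)+t-j\}=p,$$
which is false.
So $\Pi_2(V)$ contains the residues of $[c_1,\sigma-c_1]$.
A subset containing one non-flat term and omitting another has its sum in this interval, and is not a solution. Thus $Y$ lies in a block.

\smallskip
\textbf{Case 2: $c_1+c_2\ge s+2$.}
We show that this case does not occur.
If $t=3$, then \eqref{st} gives $c_3\ge c_2\ge(s+2)/2\ge p-1-s$, contrary to Lemma \ref{gap}.
Let $t\ge4$, and put
$$n=\min\{c_1,\lfloor s/2\rfloor+1\},\qquad n'=s+2-n.$$
Then $2\le n\le c_1$ and $3\le n'\le c_2$.
Distribute the $s$ ones between $U$ and $U'$, giving $n-1$ to $U$ and $n'-1$ to $U'$.
Add $j$ non-flat terms, including $c_1$, to $U$, and $j'$ other ones to $U'$, where $(j,j')$ is $(2,2)$, $(2,3)$ or $(3,3)$ according as $t=4$, $t=5$ or $t\ge6$.
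Lemmas \ref{split} and \ref{chain} yield, respectively,
$$3s+6\le2p,\qquad3s+9\le3n+4n'\le2p,\qquad4(s+2)+2(t-6)\le2p.$$
Each of these contradicts \eqref{st}.
\end{proof}

\subsection{Proof of Theorem \ref{thlong}}
$(i)$ Let $B$ be orthogonal to $\Sol_A$, and take $\lambda$ from Proposition \ref{oneblock}.
If the block supporting $B-\lambda A$ is not idle, then the coordinates of $B-\lambda A$ add up to zero.
In all cases $B-\lambda A$ is orthogonal to $E_A$, so $B$ is orthogonal to $E_A\cap A^\perp$.
This proves $E_A\cap A^\perp\subset\langle\Sol_A\rangle$, and the other inclusion is trivial.

\smallskip
$(ii)$ If $r$ and $Y$ exist, then no element of $\Sol_A$ meets $Y$ in exactly one index.
So $\Sol_A$ satisfies a relation $x_i=0$ or $x_i=x_j$, and $\dim(A)<\ell-1$.
Conversely, if $\dim(A)<\ell-1$, then by $(i)$ there is a set $Y$ consisting of one idle index or of two indices from the same block.
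The other terms form a sequence $A'$ of length $\ell'\ge\ell-2$, with $-a_i\notin\Sigma(A')$ for $i\in Y$.
Let $m'$ be its largest multiplicity, and dilate so that it belongs to the pair $\{1,-1\}$.
Theorem \ref{bal} gives $2\ell'-m'\le p-2$, whence $m'+\ell'\ge p$.
A term of $A'$ with $\|a_i\|>m'$ would give $|\Sigma(A')|\ge\min\{p,m'+\ell'+1\}=p$ by doubling.
So all terms are absorbed and $\Sigma(A')$ is the image of $[-Q,P]$, as required.

\smallskip
It remains to show that the range is optimal.
For $p\ge11$, write $p=3c\pm1$ with $c\ge4$. With exponents denoting repetitions, let
$$A=\begin{cases}
(1^{c-1},(-1)^{c-1},c,c,-c,-c)&\text{if }p=3c+1,\\
(1^{c-1},(-1)^{c-2},c,c-1,-c,-c)&\text{if }p=3c-1.
\end{cases}$$
The length is $\lfloor2p/3\rfloor+2$ and the sum is zero, so no block is idle.
The zero-sum pairs $(1,-1)$ and $(c,-c)$ separate any two indices, so $E_A=\F^\ell$.
Now take unequal numbers of positive and negative terms among the last four.
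Their sum is congruent to an integer of $[c,2c+1]$ in the first case and of $[c-1,2c-1]$ in the second, so it cannot be cancelled by the terms $\pm1$.
Therefore $x_{\ell-3}+x_{\ell-2}=x_{\ell-1}+x_\ell$ on $\Sol_A$, and $(i)$ fails.
For $p=7$, the sequence $(1,-1,2,-2,3,-3)$ has $E_A=\mathbb{F}_7^6$ and dimension $4$. \qed

\section{Sequences of large norm}\label{secnorm}

For a nonempty set $X\subset\F$, put
$$\delta_X(a)=\frac{|(X+a)\smallsetminus X|}{|X|},\qquad h(X)=\sum_{i=1}^\ell\delta_X(a_i).$$
Measuring the growth of subsums in this way goes back to Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}.
If $X\ne\F$ and $a\ne0$, then $|X|\delta_X(a)$ is the number of maximal progressions with difference $a$ in $X$.
We show that three sets with small $h$ have a large sumset, and that random subsequences provide such sets.

\subsection{Sums of three sets}
The next lemma is a discrete analogue of a result of Bobkov, Chistyakov and G\"otze \cite[Proposition 4.1]{BCG}, who bounded the Fisher information of a convolution of three densities in terms of their total variations.

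\begin{lem}\label{smooth}
Let $X_1,X_2,X_3$ be nonempty proper subsets of $\F$, and let $f$ be the distribution of $x_1+x_2+x_3$, where the $x_j\in X_j$ are uniform and independent. Then, for $a\ne0$,
$$\sum_{x\in\F}\Bigl(\sqrt{f(x)}-\sqrt{f(x-a)}\Bigr)^2\le4\bigl(\delta_{X_1}(a)+\delta_{X_2}(a)+\delta_{X_3}(a)\bigr)^2.$$
\end{lem}

\begin{proof}
Consider first three intervals of integers $[0,r_j-1]$, with $r_1\ge r_2,r_3\ge1$.
Let $F(n)$ and $G(n)$ count the representations of $n$ as $x_1+x_2+x_3$ and as $x_2+x_3$. Then
$$F(n)=G(n)+G(n-1)+\dots+G(n-r_1+1).$$
Consecutive values of $G$ differ by at most $1$, and $G\le r_1$.
Hence $F(n)\ge G(n)^2/2$, while $F(n)-F(n-1)\le G(n)$.
If $F(n)>F(n-1)$, it follows that $G(n)>0$ and
$$\bigl(\sqrt{F(n)}-\sqrt{F(n-1)}\bigr)^2\le G(n)^2/F(n)\le2.$$
There are at most $r_2+r_3$ such $n$. As $F$ is symmetric, the decreasing steps contribute as much as the increasing ones. Thus
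$$\sum_{n\in\mathbb Z}\bigl(\sqrt{F(n)}-\sqrt{F(n-1)}\bigr)^2\le4(r_1+r_2+r_3).$$

Now split $X_j$ into its $n_j=|X_j|\delta_{X_j}(a)$ maximal progressions with difference $a$.
The function $|X_1||X_2||X_3|f$ is obtained by summing the functions $F$ of all triples of progressions, after mapping $\mathbb Z$ to $\F$ along the direction $a$.
The triangle inequality gives
$$\Bigl(\sqrt{\textstyle\sum s_i}-\sqrt{\textstyle\sum t_i}\Bigr)^2\le\sum(\sqrt{s_i}-\sqrt{t_i})^2\qquad(s_i,t_i\ge0).$$
So the sum in the statement is at most
$$\frac{4\,(|X_1|n_2n_3+n_1|X_2|n_3+n_1n_2|X_3|)}{|X_1||X_2||X_3|}=4\sum_{i<j}\delta_{X_i}(a)\delta_{X_j}(a).\qedhere$$
\end{proof}

\begin{prop}\label{half}
If $X_1,X_2,X_3$ are nonempty and $|X_1+X_2+X_3|\le p/2$, then
$$N(A)\le p\,\bigl(h(X_1)+h(X_2)+h(X_3)\bigr).$$
\end{prop}

\begin{proof}
With $f$ as above, put $\omega(r)=p^{-1}\bigl|\sum_x\sqrt{f(x)}\,e^{2\pi irx/p}\bigr|^2$.
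By Parseval's identity, $\sum_r\omega(r)=1$, and the sum in Lemma \ref{smooth} equals $\sum_r\omega(r)|e^{2\pi ira/p}-1|^2$.
Since $|e^{2\pi ix/p}-1|\ge4\|x\|/p$, the Cauchy--Schwarz inequality gives
$$\sum_r\omega(r)\|ra\|\le\frac p2\bigl(\delta_{X_1}(a)+\delta_{X_2}(a)+\delta_{X_3}(a)\bigr).$$
Summed over the terms $a$ of $A$, the left-hand side is at least $(1-\omega(0))N(A)$.
Finally, $\omega(0)\le|X_1+X_2+X_3|/p\le1/2$, again by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem \ref{thnorm}}
Let $A_t$ be the random subsequence keeping each term independently with probability $t$, and let $H(t)=\mathbb E\log|\Sigma(A_t)|$.
Let $X_i^-$ be the set of subsums of $A_t$ that do not use the index $i$, and let $X_i^+=X_i^-+\{0,a_i\}$.
Differentiating in one index at a time (the Margulis--Russo formula), we get
$$H'(t)=\sum_i\mathbb E\log\frac{|X_i^+|}{|X_i^-|}=\sum_i\mathbb E\log\bigl(1+\delta_{X_i^-}(a_i)\bigr)\ge\frac12\sum_i\mathbb E\,\delta_{X_i^-}(a_i).$$
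The set $\Sigma(A_t)$ is either $X_i^-$ or $X_i^+$.
The latter is at least as large as the former and has no more maximal progressions with difference $a_i$.
Therefore $\mathbb E\,h(\Sigma(A_t))\le2H'(t)$.

Next, $|\Sigma(A_t)|\ge\min\{p,1+|A_t|\}$ and $\mathbb E\,(1+|A_t|)^{-1}\le1/(t\ell)$. By Jensen's inequality,
$$\log p-H(1/36)\le L:=\log(1+36p/\ell)\le7\log(2+p/\ell).$$
Since $H(1/18)\le\log p$, there is $t\in[1/36,1/18]$ with $H'(t)\le36L$.
As $18t\le1$, we can draw eighteen disjoint subsequences, each distributed as $A_t$.
For some outcome, their sets of subsums $X_1,\dots,X_{18}$ satisfy
$$\sum_{j=1}^{18}h(X_j)\le18\cdot72L<10^4\log(2+p/\ell)\le N(A)/p.$$
By Proposition \ref{half}, the sum of any three of them has more than $p/2$ elements, so the sum of any six is $\F$.
Thus $A$ has three disjoint complete subsequences.
By Lemma \ref{line}, no $V$ with first coordinates $A$ is degenerate.

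\smallskip
We turn to the examples. Let $j=\lfloor\log_4(p/\ell)\rfloor\le\ell/2$.
If $j\le2$, the constant sequence has dimension at most $1<\ell-1$ and norm $\ell>p/64$.
If $j\ge3$, take $\ell-j$ ones and $j$ independent uniform elements $c_1,\dots,c_j$ of $\F^*$.
The probability that $-c_1$ is a subsum of the other terms is at most $2^{j-1}\ell/(p-1)\le1/8$.
Outside this event, $c_1$ lies in no zero-sum subsequence and $\dim(A)<\ell-1$.

If $\|r\|\ge jp/\ell$, the ones alone contribute at least $jp/2$ to $\sum\|ra_i\|$.
Up to sign, there are fewer than $j4^{j+1}$ other $r\ne0$.
There are at most $(eS/j)^j$ tuples of $j$ positive integers with sum at most $S$. So, for each $r\ne0$,
$$\mathbb P\Bigl(\sum_i\|rc_i\|\le\frac{jp}{200}\Bigr)\le\Bigl(\frac{ep}{200}\cdot\frac2{p-1}\Bigr)^j\le30^{-j}.$$
As $j4^{j+1}30^{-j}<1/2$, some choice has both $\dim(A)<\ell-1$ and $N(A)\ge jp/200$. \qed

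\section{Sequences of critical weight}\label{seccrit}

This section proves Theorem \ref{thexact}. We begin with the converse.

\subsection{The extremal sequences}
Suppose that $W_2=W_2(A)\le p-2-\eta$.
The integer subsums of $w_1,\dots,w_{\ell-2}$ fill $[0,W_2]$.
Negate some of these terms, with total $Q=\min\{W_2,k-1-\eta\}$. The subsums now lie in $[-(k-1-\eta),p-1-k]$.
Append the two terms $k-\eta$ and $k$.
The resulting sequence has the multiplicities of $A$; when $(\ell_{k-1},\ell_k)=(2,1)$, the last two are merely exchanged.
Neither $-(k-\eta)$ nor $-k$ is a subsum modulo $p$ of the first $\ell-2$ terms.
So all its $0$-$1$ solutions satisfy $x_{\ell-1}=x_\ell$.
This relation is not a multiple of the equation, because $2k-\eta\ne0$ in $\F$. Hence the dimension is less than $\ell-1$.

\subsection{Preliminary results}
Assume now that, for infinitely many $p$, there is a degenerate $V$ satisfying \eqref{crit}.
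Asymptotic notation refers to $p\to\infty$ along these primes, and we pass to subsequences freely.
By \eqref{crit} and Section \ref{secweight}, the quantity $W=W(V)$ satisfies
\begin{equation}\label{range}
p+2k-3\le W\le p+3k.
\end{equation}
As $W\ge\binom{k+1}2$, we get $k=O(\sqrt p)$ and $W=p+o(p)$.

\begin{lem}\label{atleast3}
After any shear, $V$ has at least three non-flat terms.
\end{lem}

\begin{proof}
Suppose that all terms other than $v_i,v_j$ are flat. Let $A'$ be the sequence of their first coordinates, and fix $\alpha\notin\Pi_2(V)$.
If three of the four sums $0,a_i,a_j,a_i+a_j$ lay in $\alpha-\Sigma(A')$, we would get $b_i=b_j=0$, and $V$ would not be mixed.
But $|\Sigma(A')|\ge p-\eta$ by (W1) and Theorem \ref{bal}.
Hence $\eta=1$, $\Sigma(A')\ne\F$, and two of the four sums coincide, that is, $a_i=\pm a_j$.

Let $m\ge2$ be the multiplicity of this pair. By (W3), $W(A')=W-d_m-d_{m-1}$.
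Since $\ell_k=1$, we have $d_2\le k-1$. If $m=2$, then $\ell_{k-1}\ne2$ forces $\ell_{k-1}=1$ and $d_2\le k-2$.
In all cases $W(A')\ge W-(2k-2)\ge p-1$, so $\Sigma(A')=\F$, a contradiction.
\end{proof}

The next proof builds a long interval of subsums and then lets it absorb the other terms.
This scheme comes from \cite{SV,NSV}; see \cite{HLZ} for a recent use.

\begin{prop}\label{coarse}
After a dilation and sign changes, the $a_i$ are positive integers of size $o(p)$, and $\sigma(V)=p+o(p)$.
\end{prop}

\begin{proof}
Let $M=p^{0.6}$. Dilate so as to minimize $\tau=\sum_i\min\{\|a_i\|,M\}$, and take the $a_i$ in $[1,p/2]$.
By Section \ref{secnorm}, $\tau=O(p\log p)$.
Call a term \emph{small} if $a_i\le M$.
Only $O(p^{0.4}\log p)$ terms are not small, so by (W3) the small terms have total weight $p-o(p)$.
By (W2), their sum $\sigma_0\le\tau$ is at least $p-o(p)$.
It is therefore enough to prove that $\sigma(V)\le p+o(p)$.

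\smallskip
\textbf{Step 1: residues.}
Let $2\le e<p$, and suppose that exactly $n$ small terms are not divisible by $e$.
Dilating by $1/e$ changes $\tau$ by at most $nM-(\sigma_0-nM)/2$. By minimality, $n\ge\sigma_0/(3M)\ge p^{0.4}/4$.
So there are disjoint sequences $F_1,F_2,F_3$, of at most $p^{0.13}$ small terms each, such that for every $e\in[2,p^{0.06}]$ each $F_i$ has at least $p^{0.06}$ terms not divisible by $e$.

For $q\le p^{0.06}$, the subsums of $F_i$ meet every class modulo $q$.
Indeed, a nonempty proper subset of $\mathbb Z/q\mathbb Z$ has stabilizer $e\mathbb Z/q\mathbb Z$ for some divisor $e\ge2$ of $q$, and grows when we add $\{0,a\}$ with $e\nmid a$.
Fewer than $q$ such steps are needed, so an unused term is always available.

\smallskip
\textbf{Step 2: intervals.}
We find three disjoint sequences $G_i$ among the remaining small terms, with $\sigma(G_i)=o(p)$, whose integer subsums contain a progression of length at least $p^{0.8}$ and difference at most $p^{0.06}$.

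The remaining small terms still have total weight $p-o(p)$.
If $f_j$ integers occur at least $j$ times among them, then $\sum_{j\le2p}f_j^2\ge p-o(p)$ by (W3).
So there is $m$ such that $f=f_m$ satisfies $p/\log p\ll mf^2\le2W$.
The $f$ integers occurring at least $m$ times add up to at most $\sigma_0/m=O(f^2\log^2p)$.
Hence at least half of them are bounded by some $D=O(f\log^2p)$.

If $f\le p^{0.05}$, then $m\gg p^{0.9}/\log p$, and we let each $G_i$ consist of $\lceil p^{0.8}\rceil$ copies of one such integer.
If $f>p^{0.05}$, choose three disjoint sets of $u=\lfloor fp^{-0.01}\rfloor$ such integers.
Since $n=\lfloor(u/C_0)^2\rfloor$ exceeds $D$, Theorem \ref{sv} gives a progression of length $n$ in the subsums of each set.
Its difference is at most $uD/(n-1)=O(p^{0.01}\log^2p)$.
Let $G_i$ consist of $m$ copies of the $i$-th set.
Then $\sigma(G_i)\le muD=o(p)$, and the progression extends to length $m(n-1)\gg p^{0.98}/\log p$.

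Put $K_i=F_iG_i$. Then $\sigma(K_i)=o(p)$.
As $\sigma(F_i)\le p^{0.73}$, Step 1 shows that the integer subsums of $K_i$ contain an interval $I_i$ with more than $2M$ elements.

\smallskip
\textbf{Step 3: a witness.}
It suffices to find a witness $J$ with $\sigma(J)=o(p)$ that is disjoint from some $K_i$.
For then $I_i$ absorbs all small terms outside $JK_i$, after which it has more than $p/2$ elements and absorbs the other terms outside $J$.
The complement of $J$ thus has $\sigma(V)-o(p)$ consecutive subsums. It is not complete, so $\sigma(V)\le p+o(p)$.

We may therefore assume that no $K_iK_j$ with $i\ne j$ is a witness, and that no $K_iv$ is a witness, where $v$ is a small term outside $K_i$.
Above each $x\in I_i$, the set $\Sigma(K_i)$ then has a single point $(x,\phi_i(x))$, and
$$\phi_i(x+1)+\phi_j(y)=\phi_i(x)+\phi_j(y+1)\qquad(i\ne j).$$
So all increments of the three functions are equal, and after a shear each $\phi_i$ is constant.
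A small term $(a,b)$ lies outside some $K_i$, and $\phi_i(x+a)=\phi_i(x)+b$ shows that it is flat.
The flat terms thus have $p-o(p)$ consecutive subsums.
By Lemmas \ref{gap} and \ref{atleast3}, there is a non-flat term $c=o(p)$.
Let $I_1$ absorb small terms outside $K_1K_2$ until it has more than $c$ elements.
These terms, together with $K_1$ and $c$, form the required witness.
\end{proof}

\subsection{Proof of Theorem \ref{thexact}}
Normalize $V$ as in Proposition \ref{coarse}, with $a_1\le\dots\le a_\ell$, and write $\sigma=\sigma(V)$.
If $\eta=1$, then $w_\ell>w_{\ell-2}$. So (W2) and \eqref{crit} give
\begin{equation}\label{lower}
\sigma-a_{\ell-2}-a_{\ell-1}\ge W_2(V)+w_\ell-w_{\ell-2}\ge p-1.
\end{equation}
If a positive integer $y\le k$ does not occur in $A$, then at least $k-y+1$ of the inequalities in (W2) are strict, and
\begin{equation}\label{lower2}
\sigma-a_{\ell-2}-a_{\ell-1}\ge p-2+k-y.
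\end{equation}
By Lemma \ref{atleast3}, after any shear the smallest non-flat term $c$ is at most $a_{\ell-2}$.
So \eqref{lower} and \eqref{lower2} are also lower bounds for $\sigma-2c$.
We shall contradict them by means of a witness of sum $2c$.

Let $U_j$ be the set of the $d_j$ integers occurring at least $j$ times in $A$, and let $r_j=|[1,d_j]\smallsetminus U_j|$.
The elements of $U_j$ add up to at least $\binom{d_j+1}2+r_j^2$, so $\sum r_j^2\le\sigma-W=o(p)$.
Choose a positive $\varepsilon=o(1)$ with $\sum r_j^2=o(\varepsilon^2p)$.
The indices $j$ with $r_j\le\varepsilon d_j$ then contribute $p-o(p)$ to $W=\sum\binom{d_j+1}2$.
Let $d\le k$ be the largest $d_j$ among them. We obtain two facts:
\begin{itemize}
\item all but at most $\varepsilon d$ of the integers in $[1,d]$ occur in $A$;
\item the terms $a_i\le d$ add up to $p-o(p)$.
\end{itemize}

\smallskip
\textbf{Case 1: $d$ is bounded.}
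Then $r_j=0$ for the indices just considered, so $1$ occurs $\gg p$ times.
All terms are $o(p)$. So if $J$ has $o(p)$ terms, the subsums of its complement fill $[0,\sigma-\sigma(J)]$.
If $J$ is also a witness, this forces $\sigma-\sigma(J)\le p-2$.
By \eqref{lower}, two ones cannot form a witness, so after a shear all ones are flat.
The smallest non-flat term $c$ and $c$ ones then form a witness of sum $2c$, contrary to \eqref{lower}.

\smallskip
\textbf{Case 2: $d\to\infty$.}
Let $J$ be a witness with $\sigma(J)=o(p)$, and suppose that $r=o(d)$ integers of $[1,d/50]$ do not occur outside $J$. We claim that
\begin{equation}\label{upper}
\sigma-\sigma(J)\le p-2+6r.
\end{equation}
Put $n=\lfloor d/100\rfloor$, and take one copy of each integer of $[1,n]$ occurring outside $J$.
These terms add up to at most $n^2\le p/1000$.
An integer $x\in[1,n]$ has $\lceil x/2\rceil$ disjoint representations as a sum of one or two distinct elements of $[1,n]$, and an integer in $(n,3n/2]$ has at least $n/4-1$.
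So the subsums of the chosen terms contain $[3r,3n/2]$.
This interval absorbs the terms in $(n,1.4n]$ outside $J$, and then has $\gg d^2$ elements.
It next absorbs all other terms $a_i\le d$ outside $J$, and then has more than $p/2$ elements. Finally it absorbs the rest.
It now reaches beyond $(\sigma-\sigma(J))/2$.
By symmetry, the subsums of the complement of $J$ contain $[3r,\sigma-\sigma(J)-3r]$, and \eqref{upper} follows.

By \eqref{range}, $\sigma\ge p+2d-3$. So \eqref{upper} shows that no witness has at most four terms and sum at most $1.9d$.
In particular, $b_i=\phi(a_i)$ for a function $\phi$ on the set $U$ of values $a_i\le0.45d$.
For $1\le x\le0.4d$, there are $\gg d$ pairs $\{y,y+x\}\subset U$.
Two disjoint pairs give the same difference $\phi(y+x)-\phi(y)$, and hence all pairs do. Call it $\psi(x)$.
Choosing $y$ with $y,y+x,y+x+1\in U$, we see that $\psi(x+1)=\psi(x)+\psi(1)$.
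After a shear, $\psi$ therefore vanishes.
The triples $x,y,y+x$ now show that every term $x\le0.4d$ is flat.

Let $c>0.4d$ be the smallest non-flat term.
Reserve one copy of each value $a_i\le0.6d$. Since $d^2\le2W$, the reserved terms add up to less than $p/2$.
If $c>1.1d$, subtract unreserved terms $a_i\le d$ from $c$ until the remainder lies in $(0.1d,1.1d]$. There are enough of them, as $c=o(p)$.
If $c\le1.1d$, take $c$ itself as the remainder.
The remainder has $\gg d$ disjoint representations as a sum of two distinct integers of $(d/50,0.6d]$, so it is a sum of two reserved terms from this range.

We have written $c$ as a sum of smaller, hence flat, terms.
Together with $c$, they form a witness $J$ of sum $2c=o(p)$, and every value $a_i\le d/50$ still occurs outside $J$.
Thus \eqref{upper} gives $\sigma-2c\le p-2+6r$, where $r\le\varepsilon d$ is the number of integers of $[1,d/50]$ not occurring in $A$.
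If $r=0$, this contradicts \eqref{lower}.
If $r>0$, it contradicts \eqref{lower2}, where we can take $k-y\ge0.98d$. \qed

\section{A concluding remark}\label{secrem}

The definition of a degenerate sequence gives no special role to the residue $0$.
Under the hypotheses of the direct parts of Theorems \ref{ththree}, \ref{thexact} and \ref{thnorm}, we have shown that $\Pi_2(V)=\F$ whenever $B$ is not a multiple of $A$.
Consequently, for every $\alpha\in\F$, the equation
$$a_1x_1+\dots+a_\ell x_\ell=\alpha$$
has $0$-$1$ solutions, and their affine hull is the whole hyperplane.
In particular, every sequence with $\Sigma(A)\ne\F$ satisfies $N(A)<10^4p\log(2+p/\ell)$.

We have not computed $p_0$, so the finite list of exceptions to the direct part of Theorem \ref{thexact} remains unknown.
By Theorem \ref{ththree}, each of them has $W_3(A)\le p-2$.

\end{document}
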